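\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\PP}{\mathcal P}
\newcommand{\size}[1]{\left|#1\right|}

\begin{document}
\title{\textbf{A short proof that packing $T$-connectors needs more
    connectivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A conjecture of West and Wu asserts that a graph has $k$
  edge-disjoint $T$-connectors whenever its set $T$ of terminals is
  $3k$-edge-connected. \v{C}ada, Kabela, Kaiser and Vr\'ana
  [arXiv:2308.07218] found infinite families of counterexamples for
  $k=1$ and for even $k$. We give a short proof of their result, in
  which a single ring of identical pieces and one count of paths
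  replace their recursive construction. The same count applies to odd
  $k\geq 3$, so the conjecture fails for every $k$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{graph with terminals} is a pair $(G,T)$, where $G$ is a graph
and $T\subseteq V(G)$. The elements of $T$ are the \emph{terminals},
and all other vertices are \emph{non-terminals}. We call $T$
\emph{$k$-edge-connected} in $G$ if every edge-cut with terminals on
both sides has at least $k$ edges. A well-known conjecture of
Kriesell~\cite{K} states that $2k$-edge-connectivity of $T$ guarantees
$k$ edge-disjoint trees, each containing $T$. Linear bounds were
obtained in~\cite{L,WW,DMP}.

West and Wu~\cite{WW} proposed a more restrictive way of connecting
the terminals. A \emph{$T$-path} is a path that joins two distinct
terminals and has no terminal as an inner vertex. To \emph{short-cut}
it is to replace its edges by one edge between its ends. A
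\emph{$T$-connector} is a union of edge-disjoint $T$-paths whose
short-cuts form a connected graph with vertex set $T$. By a theorem of
DeVos, McDonald and Pivotto~\cite{DMP}, $(6k+6)$-edge-connectivity of
$T$ is enough for $k$ edge-disjoint $T$-connectors. West and
Wu~\cite{WW} showed that $3k-1$ is not enough, and suggested that $3k$
is the correct value.

\begin{conjecture}[West and Wu]\label{conj:ww}
  For every $k\geq1$, each graph with terminals $(G,T)$ in which $T$
  is $3k$-edge-connected has $k$ edge-disjoint $T$-connectors.
\end{conjecture}

This was refuted by \v{C}ada, Kabela, Kaiser and Vr\'ana~\cite{CKKV},
who proved the following theorem and outlined its extension to all
even $k$.

\begin{theorem}[\cite{CKKV}]\label{t:main}
  Let $k=2^\ell$, where $\ell\geq0$ is an integer. Then infinitely
  many graphs with terminals $(G,T)$ have both of the following
  properties:
  \begin{enumerate}[label=(\arabic*)]
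  \item $T$ is $3k$-edge-connected in $G$,
  \item $G$ has no $k$ edge-disjoint $T$-connectors.
  \end{enumerate}
\end{theorem}

The proof in~\cite{CKKV} builds, by recursion on $\ell$, gadgets that
force suitably chosen connectors to use either all or none of the
edges in a bundle. The gadgets are then inserted into a
non-hamiltonian $3$-connected cubic bipartite graph.

We prove Theorem~\ref{t:main} more directly. For even $k$, we use the
fact that $k$ edge-disjoint connectors need $k(\size T-1)$ paths. Our
graph is a ring of identical pieces, each of which contributes five
terminals and can supply at most $5k$ of these paths. Each piece has a
spare edge which, because of a rounding, does not raise this bound. The
spare edges are used to attach two more terminals, and then there are
too few paths. A variant of the ring handles odd $k\geq3$, a case that
is not treated in~\cite{CKKV} and appears to be new.

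\begin{theorem}\label{t:all}
  The conclusion of Theorem~\ref{t:main} holds for every positive
  integer $k$.
\end{theorem}

Several ingredients come from~\cite{CKKV}. Two terminals with the same
$3k$ neighbours form what is called an \emph{atom} there, and a cyclic
arrangement with bundles of $\frac32k$ edges occurs in one of the
gadgets of that paper. Our argument for $k=1$ is a shortened form of
theirs: we keep their exchange step, but apply it to a cubic graph with
no Hamilton path. The rounding is of the kind familiar from the blossom
inequalities of Edmonds~\cite{E} and the comb inequalities of
Chv\'atal~\cite{C}.

Section~\ref{sec:preliminaries} collects two elementary facts. The
graphs are constructed in Section~\ref{sec:construction}, and the
count is carried out in Section~\ref{sec:counting}. In
Section~\ref{sec:proof} we deduce Theorem~\ref{t:main}, together with
its extension to even $k$. Section~\ref{sec:odd} deals with odd $k$
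and is needed only for Theorem~\ref{t:all}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
\label{sec:preliminaries}

We write $[n]=\{1,\dots,n\}$. \emph{Adding a twin} of a terminal $x$
means adding a new terminal with the same neighbours as $x$.

A \emph{$k$-packing} in $(G,T)$ is a family of edge-disjoint $T$-paths
that can be divided into $k$ classes so that the short-cuts of each
class form a tree with vertex set $T$. If $G$ has $k$ edge-disjoint
$T$-connectors, then discarding superfluous paths from each of them
yields a $k$-packing.

\begin{observation}\label{obs:packing}
  If $\PP$ is a $k$-packing in $(G,T)$, then
  \begin{enumerate}[label=(\roman*)]
  \item $\size\PP=k(\size T-1)$,
  \item for any set $S$ of three terminals, at most $2k$ paths of
    $\PP$ have both ends in $S$,
  \item a non-terminal of degree $3$ lies on at most one path of
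    $\PP$.
  \end{enumerate}
\end{observation}
\begin{proof}
  A tree on $T$ has $\size T-1$ edges, at most two of which have both
  ends in $S$. A $T$-path through a non-terminal uses two of the edges
  at that vertex.
\end{proof}

The next fact is used only for $k=1$. Both the statement and the
construction are well known (see~\cite{Z,GOVW}), and we include the
proof for completeness.

\begin{lemma}\label{l:cubic}
  Infinitely many $3$-edge-connected cubic graphs have no Hamilton
  path.
\end{lemma}
\begin{proof}
  Let $r$ be a vertex of the Petersen graph $R$, which is cubic,
  $3$-edge-connected and non-hamiltonian. Given a vertex $u$ of a
  $3$-edge-connected cubic graph $H$, take $H-u$ and $R-r$ and join
  the neighbours of $u$ to those of $r$ by a matching. The resulting
  cubic graph is again $3$-edge-connected. Indeed, any edge-cut
  separates some vertex $s$ of $H-u$ from some vertex $t$ of $R-r$,
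  and three edge-disjoint $su$-paths in $H$ combine with three
  edge-disjoint $rt$-paths in $R$ into three edge-disjoint $st$-paths.

  Apply this operation at three vertices of an arbitrarily large
  prism. If the result had a Hamilton path, one of the three copies of
  $R-r$ would contain neither of its ends. The path would then use
  exactly two of the three edges leaving this copy, and so would give a
  Hamilton cycle of $R$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The construction for even $k$ and for $k=1$}
\label{sec:construction}

Suppose first that $k$ is even. Put $h=\frac32k$ and fix any integer
$n\geq6k$. The index $i$ ranges over $[n]$ and is read modulo $n$. The
following steps are illustrated in Figure~\ref{fig:link}.

\textbf{Step 1.} Take $3n$ terminals $w_i,x_i,x'_i$. For each $i$,
join
\begin{itemize}
\item $w_i$ to $x_i$ by $h$ paths of length $2$,
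\item $x_i$ to $x'_i$ by $h$ paths of length $3$,
\item $x'_i$ to $w_{i+1}$ by $h$ paths of length $2$.
\end{itemize}
The inner vertices of these paths are distinct new non-terminals. Let
$U_i$ and $U'_i$ be the sets of neighbours of $x_i$ and $x'_i$,
respectively. These $2n$ sets have size $3k$ and partition the
non-terminals created so far.

\textbf{Step 2.} For each $i$, add a twin $y_i$ of $x_i$ and a twin
$y'_i$ of $x'_i$.

\textbf{Step 3.} Add two terminals $z_1,z_2$. For each $i\in[n]$,
subdivide one edge between $U_i$ and $U'_i$ with a new non-terminal
$v_i$. Join $v_i$ to $z_1$ if $i\leq3k$, and to $z_2$ otherwise.

\medskip
The resulting graph with terminals $(G,T)$ has $5n+2$ terminals, no
two of them adjacent, and each of its non-terminals has degree $3$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[
    term/.style={circle,fill=black,inner sep=2.2pt},
    non/.style={circle,draw,fill=white,inner sep=1.8pt}]
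    \node[term,label=left:{$w_i$}] (w) at (0,0) {};
    \node[term,label=above:{$x_i$}] (x) at (2.6,1.4) {};
    \node[term,label=below:{$y_i$}] (y) at (2.6,-1.4) {};
    \node[term,label=above:{$x'_i$}] (xx) at (7.2,1.4) {};
    \node[term,label=below:{$y'_i$}] (yy) at (7.2,-1.4) {};
    \node[term,label=right:{$w_{i+1}$}] (ww) at (9.8,0) {};
    \node[term,label=above:{$z_1$ or $z_2$}] (z) at (4.9,1.9) {};
    \foreach \j/\lev in {1/0.6,2/0,3/-0.6}{
      \node[non] (a\j) at (1.3,\lev) {};
      \node[non] (b\j) at (3.9,\lev) {};
      \node[non] (c\j) at (5.9,\lev) {};
      \node[non] (d\j) at (8.5,\lev) {};
      \draw (w)--(a\j)--(x)--(b\j)--(y)--(a\j);
      \draw (ww)--(d\j)--(xx)--(c\j)--(yy)--(d\j);
    }
    \node[non,label=above right:{$v_i$}] (v) at (4.9,0.6) {};
    \draw (b1)--(v)--(c1) (b2)--(c2) (b3)--(c3) (v)--(z);
  \end{tikzpicture}
  \caption{One piece of the ring for $k=2$, with terminals in
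    black. The six white vertices to the left of $v_i$ form $U_i$, and
    the six to the right form $U'_i$.}
  \label{fig:link}
\end{figure}

For $k=1$, let $H$ be any graph from Lemma~\ref{l:cubic} and regard
its vertices as terminals. We obtain $(G,T)$ by subdividing each edge
of $H$ with two non-terminals and then adding a twin of each vertex of
$H$. Again, all non-terminals have degree $3$.

\begin{observation}\label{obs:conn}
  In both constructions, $T$ is $3k$-edge-connected in $G$.
\end{observation}
\begin{proof}
  Consider an edge-cut with fewer than $3k$ edges. It does not
  separate a terminal from its twin, since the two have $3k$ common
  neighbours. For $k=1$, it does not separate two vertices of the
  $3$-edge-connected graph $H$ either, and we are done.

  For even $k$, the paths of step 1 give $h$ edge-disjoint cycles in
  $G$, each passing through all the terminals $w_i,x_i,x'_i$. As
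  $2h=3k$, these terminals lie on one side of the cut. So do $z_1$ and
  $z_2$, since each of them is joined to $\{x_1,\dots,x_n\}$ by at
  least $3k$ edge-disjoint paths of length $3$, one through each of its
  neighbours $v_i$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Counting the paths}
\label{sec:counting}

The count uses only a few features of Figure~\ref{fig:link}. Call a
set $L$ of non-terminals of degree $3$ a \emph{$c$-link} if there are a
partition $L=U\cup U'\cup\{v\}$ with $\size U=\size{U'}=c$, and sets
$S,S'$ of three terminals each, such that
\begin{itemize}
\item $v$ has one neighbour in each of $U$, $U'$ and $T$,
\item all neighbours of vertices in $U$ lie in $L\cup S$, and all
  neighbours of vertices in $U'$ lie in $L\cup S'$.
\end{itemize}

\begin{lemma}\label{l:link}
  At most $2k+c$ paths of a $k$-packing meet any given $c$-link $L$.
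\end{lemma}
\begin{proof}
  Suppose that $p$ paths of the packing meet $L$, and that $m$ of them
  meet both $U$ and $U'$. All neighbours of $L$ outside $L$ are
  terminals, so the $p$ paths have all their inner vertices in $L$.
  Each of them meets $U\cup U'$, because $v$ has only one neighbour in
  $T$. By Observation~\ref{obs:packing}(iii), no two of them share a
  vertex of $L$. Counting the vertices of $U\cup U'$, we obtain
  \begin{equation}\label{eq:first}
    p+m\leq 2c.
  \end{equation}

  Consider the $p-m$ paths that meet only one of $U$ and $U'$. At most
  one of them contains $v$. Each of the others has its inner vertices
  all in $U$ or all in $U'$, and hence has both ends in $S$ or both
  ends in $S'$. By Observation~\ref{obs:packing}(ii),
  \begin{equation}\label{eq:second}
    p-m\leq 4k+1.
  \end{equation}
  Adding~\eqref{eq:first} and~\eqref{eq:second} gives
  $p\leq 2k+c+\frac12$, and $p$ is an integer.
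\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{t:main}}
\label{sec:proof}

We prove the theorem for $k=1$ and for all even $k$, which includes
every power of two.

\begin{proof}
  Let $(G,T)$ be as in Section~\ref{sec:construction}. Varying $n$ or
  $H$ gives infinitely many such graphs, and all of them have
  property~(1) by Observation~\ref{obs:conn}. To prove~(2), suppose
  that $(G,T)$ has a $k$-packing $\PP$.

  Let $k$ be even. For each $i$, the set $U_i\cup U'_i\cup\{v_i\}$ is a
  $3k$-link, with $S=\{w_i,x_i,y_i\}$ and
  $S'=\{x'_i,y'_i,w_{i+1}\}$. Every $T$-path contains a non-terminal
  and thus meets one of these $n$ links. By
  Observation~\ref{obs:packing}(i) and Lemma~\ref{l:link},
  \begin{equation*}
    k(5n+1)=\size\PP\leq 5kn,
  \end{equation*}
  a contradiction.

  Now let $k=1$, and let $F$ be the tree formed by the short-cuts of
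  $\PP$. Choose $\PP$ so that as many pairs of twins as possible are
  adjacent in $F$. Suppose that some $x\in V(H)$ is not adjacent in $F$
  to its twin $y$. Let $e$ be the first edge of the $xy$-path in $F$,
  let $P\in\PP$ be the path with short-cut $e$, and let $u$ be the
  neighbour of $x$ on $P$. No other path of $\PP$ contains $u$.
  Replacing $P$ by $xuy$ therefore gives a $1$-packing with tree
  $F-e+xy$, contrary to the choice of $\PP$.

  Thus, for each $x\in V(H)$, one of the three neighbours of $x$ in $G$
  is taken up by a path joining $x$ to its twin. Each path of $\PP$
  that does not join twins passes through both subdividing vertices of
  an edge of $H$. The edges of $H$ used in this way form a connected
  spanning subgraph of $H$, since $F$ is connected. By
  Observation~\ref{obs:packing}(iii), this subgraph has maximum degree
  at most $2$. Hence $H$ has a Hamilton path, a contradiction.
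\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The case of odd $k$}
\label{sec:odd}

To complete the proof of Theorem~\ref{t:all}, we replace steps 1 and 2
by a construction that works for every $k\geq2$. Fix any $n\geq6k$,
take $3n$ terminals $w_i,x_i,y_i$ (with indices modulo $n$), and put
\begin{equation*}
  S_i=\{w_i,x_i,y_i\}\text{\quad and\quad}
  D_i=\{x_{i-1},w_i,y_{i+1}\}.
\end{equation*}
For each $i\in[n]$, add
\begin{enumerate}[label=(\alph*)]
\item $2k-1$ non-terminals, each adjacent to all of $S_i$,
\item three non-terminals, one adjacent to each pair of vertices of
  $S_i$, so that they form a $6$-cycle with $S_i$,
\item $k-1$ non-terminals, each adjacent to all of $D_i$.
\end{enumerate}
Let $U_i$ consist of the $2k+2$ vertices in (a) and (b). Take a
disjoint copy of the whole graph, with corresponding sets
$S'_i,D'_i,U'_i$, and join each vertex of type (b) to its copy.
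Finally, perform step 3 of Section~\ref{sec:construction}. The
resulting graph with terminals $(G,T)$ has $6n+2$ terminals, no two of
them adjacent, and each of its non-terminals has degree $3$.

\begin{proof}[Proof of Theorem~\ref{t:all}]
  The case $k=1$ has been settled, so it suffices to verify (1) and (2)
  for the graph just defined.

  Each set $U_i\cup U'_i\cup\{v_i\}$ is a $(2k+2)$-link, with $S=S_i$
  and $S'=S'_i$. Every $T$-path meets one of these links or one of the
  $2n(k-1)$ vertices of type (c). By Lemma~\ref{l:link} and
  Observation~\ref{obs:packing}, a $k$-packing $\PP$ would satisfy
  \begin{equation*}
    k(6n+1)=\size\PP\leq n(4k+2)+2n(k-1)=6kn.
  \end{equation*}
  This is impossible, and (2) follows.

  For (1), consider an edge-cut with fewer than $3k$ edges, and call a
  set \emph{split} if it has vertices on both sides. If $D_i$ is split,
  the cut contains an edge at each of the $k-1$ corresponding vertices
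  of type (c). If $S_i$ is split, the cut contains at least $2k+1$
  edges between $S_i$ and $U_i$: one at each vertex of type (a) and two
  on the $6$-cycle.

  Suppose that $S_1$ is split. Since $(2k+1)+(k-1)=3k$, no other $S_i$
  and no $D_i$ is split. As $D_i$ meets both $S_i$ and $S_{i+1}$, the
  sets $S_2,\dots,S_n$ lie on one side. Each vertex of $S_1$ belongs to
  some $D_i$ whose other two vertices are in $S_2\cup\dots\cup S_n$, so
  $S_1$ lies on that side as well, a contradiction. By symmetry, no
  $S_i$ or $S'_i$ is split.

  Suppose next that $W=S_1\cup\dots\cup S_n$ is split. Then $S_i$ and
  $S_{i+1}$ are on opposite sides for at least two indices $i$, and for
  each such index both $D_i$ and $D_{i+1}$ are split. So at least three
  of the sets $D_i$ are split, which accounts for $3k-3$ edges of the
  cut. Since $2(3k-3)\geq3k$, the copy $W'$ of $W$ cannot be split too.
  Consequently, some $S_j$ is on the side opposite to $S'_j$. These two
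  sets are joined by three edge-disjoint paths that avoid the vertices
  of type (c). This gives three more edges of the cut, a contradiction.

  Hence $W$ is not split, and by symmetry neither is $W'$. The two sets
  are joined by $3n\geq3k$ edge-disjoint paths, so they lie on the same
  side. Finally, each of $z_1,z_2$ is joined to $W$ by at least $3k$
  edge-disjoint paths, one through each of its neighbours $v_i$. Thus
  all terminals lie on one side of the cut, which proves (1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
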